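\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc} \usepackage[T1]{fontenc} \usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cl}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
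\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{reme}{Remark}

\title{An elementary proof of the equivariant McDuff theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Szab\'o's equivariant McDuff-type theorem, for cocycle actions of second-countable, locally compact groups on arbitrary separable \cstar-algebras. Earlier proofs of the non-unital case rest on the $\CZ$-stability and the resulting $K_1$-injectivity of strongly self-absorbing \cstar-algebras. We replace both by one explicit path of unitaries. Uniformity over compact sets of group elements comes from a single Haar average. As a by-product, every strongly self-absorbing action is unitarily regular.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
\noindent
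Since McDuff's work on $\mathrm{II}_1$-factors \cite{McDuff70}, central sequences have been the standard means of detecting tensorial absorption. For \cstar-algebras, the corresponding criterion was developed by R{\o}rdam \cite[7.2.2]{Rordam}, Toms--Winter \cite{TW07} and Kirchberg \cite{Kirchberg}. It says that a separable \cstar-algebra $A$ absorbs a strongly self-absorbing \cstar-algebra $\CD$ exactly when $\CD$ maps unitally into Kirchberg's central sequence algebra $F_\infty(A)$. Versions for discrete groups then appeared as tools in the classification of actions, for instance in \cite{IM10, GI11}. The general dynamical statement is due to Szab\'o \cite[3.7]{Szabo}:

\begin{theoreme}[see \ref{main} for the full statement]
Let $G$ be a second-countable, locally compact group, $(\alpha,u): G\curvearrowright A$ a cocycle action on a separable \cstar-algebra, and $\gamma: G\curvearrowright\CD$ a strongly self-absorbing action. Then $(\alpha,u)$ and $(\alpha\otimes\gamma,u\otimes\eins)$ are (strongly) cocycle conjugate precisely when $\CD$ admits a unital, equivariant $*$-homomorphism into $F_\infty(A)$.
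\end{theoreme}

The proof in \cite{Szabo} follows the scheme of \cite{Rordam, TW07, Kirchberg}, and so does ours. One maps $\CD\otimes\CD$ into a relative central sequence algebra, lifts the image of a suitable unitary, and runs an intertwining argument with the lifts. When $A$ has no unit, the lifting step calls for a unitary that is homotopic to $\eins$. This is why \cite{TW07} and \cite{Kirchberg} carry an additional hypothesis on $\CD$, which serves to make $\CU(\CD)/\CU_0(\CD)$ abelian. The hypothesis was removed by combining two substantial theorems: $\CD$ absorbs the Jiang--Su algebra $\CZ$ (Winter \cite{Winter11}), and unital $\CZ$-stable \cstar-algebras are $K_1$-injective (Jiang \cite{Jiang}).

To our knowledge, all existing proofs of the full theorem depend on this, even for trivial $G$. Winter's theorem is invoked in \cite[3.6]{Szabo}, in the short argument of Evington--Gir\'on Pacheco--Jones for tensor categories \cite{EGJ}, and in the recent account of the non-equivariant criterion in \cite[Section 2]{PTV}. Szab\'o returned to the subject in \cite[Section 5]{Szabo21}, where a general theory of intertwining for cocycle morphisms yields a stronger conclusion under the assumption of equivariant $\CZ$-stability.

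Here we prove the theorem at full strength from the definitions and textbook facts. The simplifications are as follows.
\begin{itemize}[leftmargin=*]
\item Neither $\CZ$ nor $K$-theory is used. A unitary that is conjugate to its adjoint can be rotated to its adjoint by an explicit formula (\ref{rotation}). This makes all squares in $\CU(\CD)/\CU_0(\CD)$ central, and two lines of group theory then show that the group is abelian (\ref{criterion}, \ref{abelian}). This is the main new point.
\item The equicontinuity analysis of representing sequences in \cite[2.2, 2.3]{Szabo} is replaced by one use of dominated convergence (\ref{averaging}).
\item The unitaries to be lifted are given by a closed formula in terms of the definition of strong self-absorption (\ref{good-unitaries}). We do not have to implement the half-flip by almost invariant commutators as in \cite[3.5]{Szabo}.
\item The inductive construction in the intertwining lemma \cite[2.1]{Szabo} is replaced by a direct appeal to Baire's theorem (\ref{intertwining}).
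\end{itemize}

The first section fixes terminology. The second contains the intertwining and averaging lemmas, and the third treats the unitary group of $\CD$ and proves the theorem. The fourth section is not part of that proof. There we observe that the same rotation makes every strongly self-absorbing action unitarily regular. This answers a question left open in \cite{SzaboII} and recorded as open in \cite{LPS}.


\section{Preliminaries}

\begin{nota}
The following conventions are in force throughout.
\begin{itemize}[leftmargin=*]
\item $G$ is a second-countable, locally compact group. Tensor products are minimal.
\item For a \cstar-algebra $C$, we write $\CM(C)$ for the multiplier algebra, $\tilde{C}$ for the smallest unitization, and $C_\infty=\ell^\infty(\IN,C)/c_0(\IN,C)$.
\item If $C$ is unital, then $\CU_0(C)$ is the identity component of $\CU(C)$. It is a closed normal subgroup, it consists of the finite products of unitaries $e^{ih}$ with $h=h^*$, and a surjective $*$-homomorphism maps $\CU_0$ onto $\CU_0$; see \cite[2.1.6, 2.1.7]{RLL}.
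\end{itemize}
\end{nota}

\begin{defi}[cf.~{\cite[1.2]{Szabo}}]
A cocycle action $(\alpha,u): G\curvearrowright A$ consists of a point-norm continuous map $\alpha: G\to\Aut(A)$ and a strictly continuous map $u: G\times G\to\CU(\CM(A))$ such that $\alpha_1=\id_A$, $u(1,g)=u(g,1)=\eins$, and
\[
\alpha_g\circ\alpha_h=\ad(u(g,h))\circ\alpha_{gh},\qquad \alpha_g(u(h,k))u(g,hk)=u(g,h)u(gh,k).
\]
\end{defi}

\begin{defi}[cf.~{\cite[1.4, 1.6]{Szabo}}]
Let $(\alpha,u): G\curvearrowright A$ and $(\beta,w): G\curvearrowright B$ be cocycle actions. Let $\psi: A\to B$ be an isomorphism, and put $\alpha'_g=\psi\circ\alpha_g\circ\psi^{-1}$. We say that $\psi$ induces cocycle conjugacy if some strictly continuous map $v: G\to\CU(\CM(B))$ satisfies
\begin{equation} \label{eq:cc}
\alpha'_g=\ad(v_g)\circ\beta_g,\qquad \psi(u(g,h))=v_g\beta_g(v_h)w(g,h)v_{gh}^*
\end{equation}
for all $g,h\in G$. It induces strong cocycle conjugacy if, in addition, there are unitaries $x_n,y_n\in\CM(B)$ with
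\begin{equation} \label{eq:scc}
x_n\beta_g(x_n^*)\to v_g\quad\text{and}\quad y_n\alpha'_g(y_n^*)\to v_g^*
\end{equation}
strictly, uniformly on compact subsets of $G$.
\end{defi}

\begin{reme}
It is customary to require only one of the limits in \eqref{eq:scc}, depending on which action is viewed as a perturbation of the other. We shall produce both, so that \ref{main} holds under either convention.
\end{reme}

\begin{defi}[cf.~{\cite[1.1]{Kirchberg}}]
Let $A\subset C$ be \cstar-algebras with $A$ separable. Let $S(A,C)$ be the \cstar-algebra of bounded sequences $(x_n)$ in $C$ with $[x_n,a]\to 0$ for all $a\in A$. Those with $x_na\to 0$ for all $a\in A$ form a closed ideal. We denote the quotient by $F(A,C_\infty)$, and the class of $(x_n)$ by $\cl{x_n}$. Kirchberg's central sequence algebra is $F_\infty(A)=F(A,A_\infty)$.
\end{defi}

\begin{rem}[cf.~{\cite[1.8, 1.10]{Szabo}}] \label{F-facts}
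Every approximate unit $(e_n)$ of $A$ represents the unit of $F(A,C_\infty)$, so the natural map $F_\infty(A)\to F(A,C_\infty)$ is unital. For every compact set $L\subset A$ of contractions, we have
\begin{equation} \label{eq:norm}
\limsup_{n\to\infty}\ \max_{a\in L}\|x_na\|\leq\|\cl{x_n}\|.
\end{equation}
For finite $L$ this is clear from the definition of the quotient norm, and the general case follows by total boundedness.

An automorphism of $C$ that maps $A$ onto $A$ acts entrywise on $F(A,C_\infty)$; we keep the same symbol for the induced map. The identity
\begin{equation} \label{eq:inner}
(UxU^*-x)a=U[x,U^*a]-[x,a]\qquad (U\text{ unitary})
\end{equation}
shows that $\ad(U)$ acts trivially on $F_\infty(A)$ for $U\in\CU(\CM(A))$. Hence a cocycle action $(\alpha,u)$ induces a genuine, possibly discontinuous, action on $F_\infty(A)$, and cocycle conjugate systems induce conjugate actions. The elements with continuous orbit maps form the subalgebra $F_{\infty,\alpha}(A)$. It automatically contains the range of any equivariant $*$-homomorphism from a continuous \cstar-dynamical system into $F_\infty(A)$.
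\end{rem}


\section{Intertwining and averaging}
\noindent
In this section, $A\subset B$ is a non-degenerate inclusion of separable \cstar-algebras, so that $\CM(A)\subset\CM(B)$. We assume that $(\alpha,u): G\curvearrowright A$ and $(\beta,u): G\curvearrowright B$ are cocycle actions with the same cocycle and with $\beta_g|_A=\alpha_g$.

The statement of the first lemma is essentially \cite[2.1]{Szabo}, where a variant is attributed to Matui. Trading an inductive approximation for a category argument is a familiar device; see \cite{BKS} for its use in ergodic theory.

\begin{lemma}[cf.~{\cite[2.3.5]{Rordam}}] \label{intertwining}
Suppose that there are unitaries $z_n\in\tilde{B}$ such that, for all $a\in A$, $b\in B$ and compact $K\subset G$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|[z_n,a]\|\to 0$; \label{int-a}
\item $\dist(z_nbz_n^*,A)\to 0$; \label{int-b}
\item $\max_{g\in K}\|(\beta_g(z_n)-z_n)a\|\to 0$. \label{int-c}
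\end{enumerate}
Then there are unitaries $x_n\in\tilde{B}$ such that $\ad(x_n)|_A$ converges pointwise to an isomorphism $A\to B$ inducing strong cocycle conjugacy.
\end{lemma}
\begin{proof}
Let $H$ be the topological group of strictly continuous maps $G\to\CU(\CM(B))$, with strict convergence uniformly on compact sets. Since $A$ is non-degenerate and $\|(c-\eins)a\|=\|a^*(c-\eins)\|$ for unitary $c$, convergence to $\eins$ in $H$ can be tested by multiplying with elements of $A$ on one side only.

Consider the pairs $(\psi,v)$, where $\psi: A\to B$ is an isometric $*$-homomorphism and $v\in H$, with the point-norm topology in the first variable. This space is completely metrizable, because $A$ and $B$ are separable and $G$ is locally compact and $\sigma$-compact. Let $X$ be the closure of the set of pairs
\[
P(x)=\big(\ad(x)|_A,\ g\mapsto x\beta_g(x^*)\big),\qquad x\in\CU(\tilde{B}).
\]
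Every $(\psi,v)\in X$ satisfies
\[
\psi(\alpha_g(a))=v_g\beta_g(\psi(a))v_g^*,\qquad \psi(u(g,h)a)=v_g\beta_g(v_h)u(g,h)v_{gh}^*\psi(a).
\]
Indeed, both identities pass to limits, and they hold at $P(x)$, where one has $v_g\beta_g(v_h)u(g,h)v_{gh}^*=xu(g,h)x^*$.

For $b\in B$ and $\eps>0$, the set
\[
O(b,\eps)=\{(\psi,v)\in X \mid \dist(b,\psi(A))<\eps\}
\]
is open. To see that it is dense, fix $x\in\CU(\tilde{B})$. By \ref{int-c}, the maps $g\mapsto z_n^*\beta_g(z_n)$ tend to $\eins$ in $H$. Together with \ref{int-a}, this gives $P(xz_n^*)\to P(x)$. By \ref{int-b}, applied to $x^*bx$, we have $P(xz_n^*)\in O(b,\eps)$ for large $n$.

Baire's theorem now provides a pair $(\psi,v)$ lying in $O(b,1/k)$ for all $k\geq 1$ and all $b$ in a countable dense subset of $B$. Then $\psi$ is an isomorphism, and \eqref{eq:cc} holds. Choose $x_n$ with $P(x_n)\to(\psi,v)$. This gives $\ad(x_n)|_A\to\psi$ and the first limit in \eqref{eq:scc}. For $a\in A$, the convergence $x_nax_n^*\to\psi(a)$ then implies
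\[
\|a(x_n^*v_g\beta_g(x_n)-\eins)\|=\|x_nax_n^*(v_g-x_n\beta_g(x_n^*))\|\to 0
\]
uniformly on compact sets. Thus $x_n^*\alpha'_g(x_n)=x_n^*v_g\beta_g(x_n)v_g^*\to v_g^*$ in $H$, which is the second limit.
\end{proof}

A relation in $F(A,\tilde{B}_\infty)$ controls a representing sequence for one group element at a time, whereas \ref{int-c} asks for uniform control. One can close this gap with equicontinuity results such as \cite{Brown} or \cite[2.2]{Szabo}. Since we can afford to lose a factor of two, it is enough to average the triangle inequality, as in the classical proof that measurable homomorphisms are continuous.

\begin{lemma} \label{averaging}
Let $K\subset G$ be a compact neighbourhood of the identity and $\eps>0$. Let $(z_n)\in S(A,\tilde{B})$ be a sequence of unitaries whose class $z=\cl{z_n}$ satisfies $\|\beta_g(z)-z\|\leq\eps$ for all $g\in K^2$. Then for every contraction $a\in A$,
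\[
\limsup_{n\to\infty}\ \max_{g\in K}\|(\beta_g(z_n)-z_n)a\|\leq 2\eps.
\]
\end{lemma}
\begin{proof}
The set $L=\{\alpha_g^{-1}(a)\mid g\in K\}$ is compact and contains $a$. Define continuous functions $f_n: K^2\to[0,2]$ by
\[
f_n(g)=\max_{c\in L}\|(\beta_g(z_n)-z_n)c\|.
\]
By \eqref{eq:norm}, we have $(f_n-\eps)_+\to 0$ pointwise. For $g,h\in K$, the identity \eqref{eq:inner} with $U=u(g,h)$ and $x=\beta_{gh}(z_n)$ yields
\[
\|(\beta_g\beta_h(z_n)-\beta_{gh}(z_n))a\|\leq\|[z_n,\alpha_{gh}^{-1}(u(g,h)^*a)]\|+\|[z_n,\alpha_{gh}^{-1}(a)]\|.
\]
These are commutators of $z_n$ with elements of a fixed compact subset of $A$, so the maximum $\delta_n$ of the right side over $g,h\in K$ tends to zero. From
\[
\beta_g(z_n)-z_n=\beta_g\big(z_n-\beta_h(z_n)\big)+\big(\beta_g\beta_h(z_n)-\beta_{gh}(z_n)\big)+\big(\beta_{gh}(z_n)-z_n\big)
\]
we obtain $\|(\beta_g(z_n)-z_n)a\|\leq f_n(h)+\delta_n+f_n(gh)$. Averaging over $h\in K$ with respect to a left Haar measure $\mu$ gives
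\[
\max_{g\in K}\|(\beta_g(z_n)-z_n)a\|\leq 2\eps+\delta_n+\frac{2}{\mu(K)}\int_{K^2}(f_n-\eps)_+\,d\mu.
\]
The integral tends to zero by dominated convergence.
\end{proof}


\section{Strongly self-absorbing actions and the absorption theorem}

\begin{defi}[cf.~{\cite[3.1]{Szabo}}] \label{ssa}
Call a sequence $(s_n)$ in a \cstar-dynamical system $(C,\gamma)$ asymptotically invariant if $\|\gamma_g(s_n)-s_n\|\to 0$ uniformly on compact subsets of $G$. For unital, equivariant $*$-homomorphisms, write $\varphi\approx\varphi'$ if $\ad(s_n)\circ\varphi\to\varphi'$ pointwise for some asymptotically invariant sequence of unitaries.

An action $\gamma: G\curvearrowright\CD$ on a separable, unital \cstar-algebra is strongly self-absorbing if the map $\iota(d)=d\otimes\eins$ satisfies $\iota\approx\Theta$ for some equivariant isomorphism $\Theta: (\CD,\gamma)\to(\CD\otimes\CD,\gamma\otimes\gamma)$.
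\end{defi}

For the rest of the paper we fix such $\gamma$ and $\Theta$, together with asymptotically invariant unitaries $s_n\in\CD\otimes\CD$ satisfying $\ad(s_n)\circ\iota\to\Theta$. Note that $\approx$ is an equivalence relation, and that it is preserved by composing or tensoring with unital, equivariant $*$-homomorphisms. We begin with a standard observation.

\begin{lemma}[cf.~{\cite[1.5]{TW07}}] \label{flip}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is an equivariant isomorphism $\Psi: \CD\to\CD^{\otimes 3}$ with $\id_\CD\otimes\eins\otimes\eins\approx\Psi$.
\item The maps $\CD\otimes\CD\to\CD^{\otimes 3}$ sending $x\otimes y$ to $x\otimes y\otimes\eins$ and to $y\otimes x\otimes\eins$ are $\approx$-equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Take $\Psi=(\Theta\otimes\id)\circ\Theta\approx(\iota\otimes\id)\circ\iota$.

(ii): If two unital, equivariant $*$-homomorphisms $\varphi,\varphi'$ on $\CD\otimes\CD$ agree on the first factor, then $\varphi\Theta\approx\varphi\iota=\varphi'\iota\approx\varphi'\Theta$, and so $\varphi\approx\varphi'$. By symmetry, the same is true if they agree on the second factor. Apply this to consecutive maps in the list
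\[
x\otimes y\ \longmapsto\quad x\otimes y\otimes\eins,\quad x\otimes\eins\otimes y,\quad \eins\otimes x\otimes y,\quad y\otimes x\otimes\eins. \qedhere
\]
\end{proof}

\begin{rem}[cf.~\cite{ER78}] \label{nuclear}
It follows in the usual way that $\CD$ is nuclear. By (ii) there are contractions $t_n$ in the algebraic tensor cube with $t_n(\eins\otimes d\otimes\eins)t_n^*\to d\otimes\eins\otimes\eins$ for all $d\in\CD$. Applying a state to the last two factors, we obtain completely positive contractions of finite rank that converge pointwise to $\id_\CD$.
\end{rem}

The next two lemmas take the place of $\CZ$-stability and $K_1$-injectivity. The path in the first is an instance of the usual rotation between anticommuting elements. A square-zero element is also extracted from a flip in \cite[2.1]{Winter11}, as the starting point for the construction of large order zero maps.

\begin{lemma} \label{rotation}
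Let $w,t$ be unitaries in a unital \cstar-algebra $C$ with $twt^*=w^*$. Then $w^2\in\CU_0(C)$.
\end{lemma}
\begin{proof}
Write $w=p+iq$, where $p$ and $q$ are commuting self-adjoint elements with $p^2+q^2=\eins$. Then $t$ commutes with $p$ and anticommutes with $q$. The same is therefore true of $y=tq_+=q_-t$, and
\[
y^2=tq_+q_-t=0,\qquad y^*y+yy^*=q_+^2+q_-^2=q^2.
\]
So $k=y+y^*$ is self-adjoint, commutes with $p$, anticommutes with $q$, and has $k^2=q^2$. It follows that $(q\cos\theta+k\sin\theta)^2=q^2$ for all $\theta$, and hence
\[
p+i(q\cos\theta+k\sin\theta),\qquad 0\leq\theta\leq\pi,
\]
is a path of unitaries from $w$ to $w^*$.
\end{proof}

\begin{lemma} \label{criterion}
Let $C$ be a unital \cstar-algebra. Suppose that for all $a,b\in\CU(C)$ there are $a',t\in\CU(C)$ such that $a'$ commutes with $a$ and $b$, and $\ad(t)$ exchanges $a$ and $a'$. Then $\CU(C)/\CU_0(C)$ is abelian.
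\end{lemma}
\begin{proof}
Given $a$ and $b$, choose $a'$ and $t$ as above and put $w=aa'^*=ata^*t^*$. Then $twt^*=w^*$, so $a^2(a'^*)^2=w^2\in\CU_0(C)$ by \ref{rotation}. In the quotient group, $[a]^2=[a']^2$ therefore commutes with $[b]$. As $a$ and $b$ were arbitrary, all squares in this group are central. So are all commutators, because
\[
xyx^{-1}y^{-1}=x^2(x^{-1}y)^2y^{-2}.
\]
In particular $[w]$ is central, and thus $[a]=[w][a']$ commutes with $[b]$.
\end{proof}

\begin{prop} \label{abelian}
The group $\CU(\CD)/\CU_0(\CD)$ is abelian.
\end{prop}
\begin{proof}
We check the hypothesis of \ref{criterion} for $\CD_\infty$. Let $a,b\in\CU(\CD_\infty)$ be represented by $(a_n)$ and $(b_n)$. Let $a^{(1)},a^{(2)},b^{(1)}\in(\CD^{\otimes 3})_\infty$ be the unitaries represented by $a_n\otimes\eins\otimes\eins$, $\eins\otimes a_n\otimes\eins$ and $b_n\otimes\eins\otimes\eins$. Then $a^{(2)}$ commutes with $a^{(1)}$ and $b^{(1)}$. Applying \ref{flip} to the $n$-th entries with tolerance $1/n$, we find unitaries $r,t\in(\CD^{\otimes 3})_\infty$ with
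\[
ra^{(1)}r^*=\Psi(a),\quad rb^{(1)}r^*=\Psi(b),\quad ta^{(1)}t^*=a^{(2)},\quad ta^{(2)}t^*=a^{(1)}.
\]
The isomorphism $\Psi^{-1}\circ\ad(r)$ onto $\CD_\infty$ sends $a^{(1)},b^{(1)}$ to $a,b$, and it sends $a^{(2)},t$ to the required unitaries.

Hence any commutator of two unitaries of $\CD$ lies in $\CU_0(\CD_\infty)$. Lifting it to $\CU_0(\ell^\infty(\IN,\CD))$ exhibits it as a limit of elements of the closed set $\CU_0(\CD)$.
\end{proof}

\begin{cor}[cf.~{\cite[1.13]{TW07}, \cite[3.6]{Szabo}}] \label{good-unitaries}
The unitaries
\[
r_n=(\Theta^{-1}(s_n)\otimes\eins)s_n^*
\]
belong to $\CU_0(\CD\otimes\CD)$, are asymptotically invariant, and satisfy
\[
\dist(r_nyr_n^*,\CD\otimes\eins)\to 0\quad\text{for all } y\in\CD\otimes\CD.
\]
\end{cor}
\begin{proof}
Asymptotic invariance holds because $\Theta$ is equivariant. By the choice of the $s_m$, we have $s_m^*ys_m\to\Theta^{-1}(y)\otimes\eins$ for every $y$. This proves the last assertion, since conjugation by a unitary of $\CD\otimes\eins$ preserves the distance to $\CD\otimes\eins$. For $y=s_n$ it shows that $r_n=\lim_m s_m^*s_ns_ms_n^*$ is a limit of commutators. As $\CD\otimes\CD\cong\CD$, the first assertion follows from \ref{abelian}.
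\end{proof}

We can now prove the absorption theorem.

\begin{theorem}[{\cite[3.7]{Szabo}}] \label{main}
Let $G$ be a second-countable, locally compact group, $(\alpha,u): G\curvearrowright A$ a cocycle action on a separable \cstar-algebra, and $\gamma: G\curvearrowright\CD$ a strongly self-absorbing action. Then the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $(A,\alpha,u)$ and $(A\otimes\CD,\alpha\otimes\gamma,u\otimes\eins)$ are strongly cocycle conjugate. \label{main1}
\item $(A,\alpha,u)$ and $(A\otimes\CD,\alpha\otimes\gamma,u\otimes\eins)$ are cocycle conjugate. \label{main2}
\item There is a unital, equivariant $*$-homomorphism $\rho: \CD\to F_{\infty,\alpha}(A)$. \label{main3}
\item The map $\id_A\otimes\eins: A\to A\otimes\CD$ is approximately unitarily equivalent, via unitaries in $(A\otimes\CD)^\sim$, to an isomorphism that induces strong cocycle conjugacy between these two systems. \label{main4}
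\end{enumerate}
\end{theorem}
\begin{proof}
Clearly \ref{main4}$\implies$\ref{main1}$\implies$\ref{main2}. Fix an approximate unit $(e_n)$ of $A$.

\ref{main2}$\implies$\ref{main3}: As in \cite[3.4]{Szabo}, consider the unital endomorphisms
\[
\theta_n(d)=\Theta^{-1}\big(s_n(\eins\otimes d)s_n^*\big)
\]
of $\CD$. For $c,d\in\CD$ we have $[\theta_n(d),c]\to 0$, because $s_n(c\otimes\eins)s_n^*\to\Theta(c)$. We also have $\gamma_g(\theta_n(d))-\theta_n(\gamma_g(d))\to 0$, because $(s_n)$ is asymptotically invariant. Since $(e_n^2)$ and $(\alpha_g(e_n))$ are again approximate units, $d\mapsto\cl{e_n\otimes\theta_n(d)}$ is a unital, equivariant $*$-homomorphism into $F_\infty(A\otimes\CD)$. Now \ref{main3} follows from \ref{F-facts}.

\ref{main3}$\implies$\ref{main4}: Put $B=A\otimes\CD$ and $\beta=\alpha\otimes\gamma$, and identify $A$ with $A\otimes\eins$. The map $d\mapsto\cl{e_n\otimes d}$ is a unital, equivariant $*$-homomorphism from $\CD$ to $F(A,\tilde{B}_\infty)$. Its range commutes with the image of $F_\infty(A)$, as the product of $\cl{y_n\otimes\eins}$ and $\cl{e_n\otimes d}$ in either order is $\cl{y_n\otimes d}$. By \ref{nuclear}, we obtain a unital, equivariant $*$-homomorphism
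\[
\pi: \CD\otimes\CD\to F(A,\tilde{B}_\infty),\qquad \pi(c\otimes d)=\rho(c)\cl{e_n\otimes d}.
\]

Let $\eps>0$, a compact neighbourhood $K$ of the identity, and finite sets of contractions $F_A\subset A$ and $F_\CD\subset\CD$ be given. By \ref{good-unitaries}, there are $r\in\CU_0(\CD\otimes\CD)$ and elements $d'\in\CD$, one for each $d\in F_\CD$, such that
\[
\max_{g\in K^2}\|(\gamma\otimes\gamma)_g(r)-r\|\leq\eps,\qquad \|r(\eins\otimes d)r^*-d'\otimes\eins\|\leq\eps.
\]
Since $\pi(r)$ is homotopic to $\eins$, it lifts to a unitary $(z_n)\in S(A,\tilde{B})$.

Let $a\in F_A$ and $d\in F_\CD$, and write $\rho(d')=\cl{y_n}$ with $y_n\in A$. The sequence $z_n(e_n\otimes d)z_n^*-y_n$ represents $\pi(r(\eins\otimes d)r^*-d'\otimes\eins)$. Using $[z_n^*,a]\to 0$ and \eqref{eq:norm}, we get
\[
\limsup_{n\to\infty}\|z_n(a\otimes d)z_n^*-y_na\|=\limsup_{n\to\infty}\|(z_n(e_n\otimes d)z_n^*-y_n)a\|\leq\eps.
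\]
Moreover, \ref{averaging} applies to $(z_n)$, because $\pi$ is equivariant. So for large $n$, the unitary $z=z_n$ satisfies
\[
\|[z,a]\|\leq\eps,\qquad \dist(z(a\otimes d)z^*,A)\leq 2\eps,\qquad \max_{g\in K}\|(\beta_g(z)-z)a\|\leq 3\eps
\]
for all $a\in F_A$ and $d\in F_\CD$.

Repeat this with $\eps\to 0$, with sets $K$ whose interiors increase to $G$, and with sets $F_A$ and $F_\CD$ that increase to dense subsets of the unit balls. The resulting sequence of unitaries satisfies the hypotheses of \ref{intertwining}. Here \ref{int-b} passes from elementary tensors to all of $B$, since $b\mapsto\dist(zbz^*,A)$ is a contractive seminorm. This proves \ref{main4}.
\end{proof}

\begin{reme}
No proof of \ref{main} can bypass \ref{abelian}, because the theorem implies it. Indeed, apply \ref{main4} to $A=C_0((0,1],\CD)$ and the trivial group, and evaluate at $1$. This shows that $\iota$ is approximately unitarily equivalent to a surjection via unitaries in $\CU_0(\CD\otimes\CD)$. So every component of $\CU(\CD\otimes\CD)$ meets $\CD\otimes\eins$, and by symmetry also $\eins\otimes\CD$. Any two components therefore commute.
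\end{reme}


\section{Unitary regularity}
\noindent
The proof of \ref{abelian} ignored the fact that the unitaries from \ref{flip} are asymptotically invariant. Keeping track of it gives more.

\begin{defi}[see \cite{SzaboII}]
For a compact set $K\subset G$ and $\eps>0$, call $x\in\CD$ $(K,\eps)$-invariant if $\|\gamma_g(x)-x\|\leq\eps$ for all $g\in K$. The action $\gamma$ is unitarily regular if for all $K$ and $\eps$ there is $\delta>0$ with the following property: the commutator of any two $(K,\delta)$-invariant unitaries is connected to $\eins$ by a path of $(K,\eps)$-invariant unitaries.
\end{defi}

\begin{theorem}
Every strongly self-absorbing action is unitarily regular.
\end{theorem}
\begin{proof}
Fix $K$. Let $E\subset\CD_\infty$ be the unital \cstar-subalgebra represented by the sequences with $\max_{g\in K}\|\gamma_g(x_n)-x_n\|\to 0$. Run the proof of \ref{abelian} for $a,b\in\CU(E)$, choosing the $n$-th entries of $r$ and $t$ to be $(K,1/n)$-invariant. As $\Psi$ is equivariant, the unitaries $\Psi^{-1}(ra^{(2)}r^*)$ and $\Psi^{-1}(rtr^*)$ then lie in $E$. By \ref{criterion}, the group $\CU(E)/\CU_0(E)$ is abelian.

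We conclude by a lifting argument as in \cite{SzaboII}. Suppose that for some $\eps>0$ no $\delta$ works, and let $a_n,b_n$ be a counterexample for $\delta=1/n$. The commutators $c_n=a_nb_na_n^*b_n^*$ represent an element $e^{ih_1}\cdots e^{ih_m}$ with self-adjoint $h_j\in E$. Choose self-adjoint representatives $(h_{j,n})_n$. For large $n$ we can write $c_n=e^{ih_{0,n}}e^{ih_{1,n}}\cdots e^{ih_{m,n}}$ with self-adjoint $h_{0,n}\to 0$. The path
\[
[0,1]\ni\lambda\mapsto e^{i\lambda h_{0,n}}e^{i\lambda h_{1,n}}\cdots e^{i\lambda h_{m,n}}
\]
joins $\eins$ to $c_n$, and $\gamma_g$ moves it by at most $\sum_{j=0}^m\|\gamma_g(h_{j,n})-h_{j,n}\|$. So it is $(K,\eps)$-invariant for large $n$, a contradiction.
\end{proof}


\end{document}
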